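\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathcal{P}}
\DeclareMathOperator{\den}{den}

\begin{document}
\title{A Short Proof of S\'ark\"ozy's Theorem for $\P$-intersective Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30}

\begin{abstract} Let $h\in\Z[x]$ have degree $k\geq 2$, positive leading coefficient, and a unit root to every modulus. Rice proved that a subset of $\{1,\dots,N\}$ with no positive difference $h(p)$, $p$ prime, has density $O((\log N)^{-c})$ for every $c<1/(2k-2)$. We give a short proof of this theorem in which the set and the polynomial never change. The only quantity we track is the mass that the spectral measure of the set assigns to an increasing sequence of Bohr sets.
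\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Background} Say that $A\subseteq\N$ \textit{avoids} $S\subseteq \Z$ if no positive element of $S$ is a difference of two elements of $A$. Write $[1,N]$ for $\{1,\dots,N\}$ and $\P$ for the primes. Furstenberg \cite{Furst} and S\'ark\"ozy \cite{Sark1} showed that a subset of $[1,N]$ avoiding the squares has $o(N)$ elements, and S\'ark\"ozy \cite{Sark3} did the same for $\P-1$. By work of Kamae and Mend\`es France \cite{KMF}, the squares can be replaced by the values of any \textit{intersective} polynomial, meaning one with a root to every modulus. Two quantitative forms of these facts underlie the theorem we consider.

\begin{thmA}[Lucier, \cite{Lucier}] Let $h\in\Z[x]$ be intersective, with degree $k\geq 2$ and positive leading coefficient. Every subset of $[1,N]$ avoiding $h(\N)$ has density at most $(\log N)^{-1/(k-1)+o(1)}$.
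\end{thmA}

\begin{thmB}[Ruzsa, Sanders, \cite{Ruz}] For some absolute $c>0$, every subset of $[1,N]$ avoiding $\P-1$ has density $O(\exp(-c(\log N)^{1/4}))$.
\end{thmB}

\noindent Green \cite{Green} has since obtained a power saving in Theorem B. The hybrid problem of avoiding $h(\P)$ was treated by Li and Pan \cite{lipan} when $h(1)=0$, and by Rice \cite{Rice} in general.

\subsection{Main result of this paper} The local condition for the hybrid problem, which appears in \cite{Rice} and earlier in the thesis of Wierdl \cite{Wierdl}, is the following.

\begin{definition} We call $h\in\Z[x]$ \textit{$\P$-intersective} if it has a root in $(\Z/q\Z)^{\times}$ for each $q\in\N$.
\end{definition}

\noindent Our purpose is to give a simpler proof of the main theorem of \cite{Rice}, with the same range of exponents.

\begin{theorem}[Rice]\label{main} Let $h\in\Z[x]$ be $\P$-intersective, with degree $k\geq 2$ and positive leading coefficient, and let $c<1/(2k-2)$. Every $A\subseteq[1,N]$ avoiding $h(\P)$ satisfies
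\begin{equation*} \frac{|A|}{N}\ll_{h,c}(\log N)^{-c}. \end{equation*}
\end{theorem}

Stronger bounds have been reached with more machinery. Doyle and Rice \cite{DR} obtained $(\log N)^{-c_h\log\log\log N}$ by adding a sieve and an additive energy estimate to the framework of \cite{Rice}. A recent preprint \cite{OAI} announces a power saving, relying on a companion zero-free half-plane theorem for Dirichlet $L$-functions. We use none of these results.

\subsection{Comparison with Earlier Proofs} The arguments of \cite{Rice} and \cite{DR} are density increments: each step replaces $A$ by a denser subset of a progression, and $h$ by an auxiliary polynomial. We keep both fixed. For each $d$ we consider the set $B_d$ of frequencies $\alpha$ for which $h(n)\alpha$ is close to an integer for all $n$ in a certain progression of step $d$. By definition these sets are nested, and the exponential sum over primes in that progression has large real part on $B_d$. Everything then rests on one statement, Lemma \ref{inv}: if the sum is large at $\alpha$, then $\alpha\in B_{qd}$ for a small $q$. This removes the following parts of the proof in \cite{Rice}.
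\begin{enumerate}[(i)]
\item The auxiliary polynomials, the multiplicities of $p$-adic roots used to normalize them, and Lucier's lemmas on their integrality and content.
\item The balance function, the case of a set concentrated near the ends of its interval, the lemma converting $L^2$ mass into density on a progression, and the check that the new set inherits the hypothesis.
\item The case analysis, with two major arc asymptotics and three ranges of minor arc denominators.
\end{enumerate}
What remains are the three classical inputs also needed there: the prime number theorem in progressions, Hua's bound for complete sums, and Vinogradov's method for sums over primes. No lemma of \cite{Rice} is assumed.

Several ideas are borrowed. Spectral measures were brought to this subject in \cite{Furst} and \cite{KMF}. The closest precedent for our iteration is the energy increment of Lyall and Magyar \cite{LM2}, which also keeps the set fixed, but passes to a common multiple of all small denominators at once. To reach the exponent in Theorem \ref{main} we select one denominator per step, by the pigeonhole argument used for density increments in \cite{LM} and \cite{Rice}. Offsetting the negative part of one exponential sum by the positive part of a sum along a sparser progression is the idea behind the cosine polynomials of Slijep\v{c}evi\'c \cite{Slij}, Nin\v{c}evi\'c and Slijep\v{c}evi\'c \cite{NS}, and Fan and Lott \cite{FL}. The residues $r_d$ below are Lucier's \cite{Lucier}, the treatment of the exceptional zero is that of Ruzsa and Sanders \cite{Ruz}, and the major arc computation is the standard one, as in \cite{Rice}.

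\section{Preliminaries}

Throughout, $h$ is as in Theorem \ref{main} and $\gamma>k$ is a fixed real number. Constants may depend on $h$ and $\gamma$, and $N$ is assumed large in terms of both. The letter $p$ denotes a prime, $\T=\R/\Z$, $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. Let $H$ be the sum of the absolute values of the coefficients of $h$, and put $X=\frac12(N/H)^{1/k}$, so that
\begin{equation*} |h(n)|\leq Hn^k\leq N \quad\text{for } 1\leq n\leq 2X. \end{equation*}

\subsection{Nested Bohr Sets and Related Definitions} By compactness, $h$ has a root in the unit group of the $p$-adic integers for each $p$. Fixing these roots and using the Chinese Remainder Theorem, we obtain integers $r_d$ with
\begin{equation}\label{roots} (r_d,d)=1,\qquad d\mid h(r_d),\qquad r_{qd}\equiv r_d \ (\mathrm{mod}\ d) \qquad\text{for all } d,q\in\N. \end{equation}

\begin{definition} For $d\in\N$, let
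\begin{align*} I_d&=\{n\in\N: n\leq 2X/d,\ n\equiv r_d \ (\mathrm{mod}\ d)\},\\
B_d&=\{\alpha\in\T: \|h(n)\alpha\|\leq 1/6 \text{ for all } n\in I_d\},\\
S_d(\alpha)&=\sum_{p\in I_d,\ p>X/d} e(h(p)\alpha)\log p.
\end{align*}
\end{definition}

\noindent Since $I_{qd}\subseteq I_d$, $|h|\leq N$ on $I_d$, and $\cos(\pi/3)=1/2$, we have
\begin{equation}\label{nest} \Big[-\frac1{6N},\frac1{6N}\Big]\subseteq B_d\subseteq B_{qd} \qquad\text{and}\qquad \operatorname{Re}S_d(\alpha)\geq \frac{S_d(0)}{2} \ \text{ for } \alpha\in B_d. \end{equation}

\subsection{Primes in Arithmetic Progressions} Let $\vartheta(x;q,a)$ be the sum of $\log p$ over $p\leq x$ with $p\equiv a \pmod q$. We recall the theorems of Landau and Page \cite[Corollaries 11.10, 11.12, 11.17]{MV}. There are small absolute constants $c_1,c_2>0$ such that, for each $Q\geq 3$, at most one pair $(\chi,\rho)$ consists of a real primitive character $\chi$ of conductor $q_0\leq Q$ and a real zero $\rho>1-c_1/\log Q$ of its $L$-function. This zero satisfies $1-\rho\gg q_0^{-1/2}(\log q_0)^{-2}$. For $x\geq 2$, $q\leq Q$, and $(a,q)=1$,
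\begin{equation}\label{page} \vartheta(x;q,a)=\frac{x}{\phi(q)}-\frac{\chi(a)x^{\rho}}{\phi(q)\rho}+O\Big(xe^{-c_2\sqrt{\log x}}+x^{1-c_1/\log Q}\Big), \end{equation}
where the second term is present only if the pair exists and $q_0\mid q$. The last error term covers a zero which is exceptional for the modulus $q$ but is at most $1-c_1/\log Q$. Following \cite{Ruz}, we restate this in a form with no cases.

\begin{lemma}\label{primes} Fix a constant $L\geq 1$. There exist $D$ with $\log D\asymp\sqrt{\log N}$, a natural number $q_0\leq D$, a function $\chi:\Z\to\{0,\pm1\}$ of period $q_0$, and $\rho\in[1/2,1-1/D]$, such that
\begin{equation*} \vartheta(x;q,a)=\frac1{\phi(q)}\int_0^x\big(1-\chi(a)t^{\rho-1}\big)\,dt+O(xD^{-L}) \end{equation*}
whenever $x\geq\sqrt X$, $q_0\mid q$, $q\leq D^L$, and $(a,q)=1$.
\end{lemma}

\begin{proof} Take $Q=\exp(c_3\sqrt{\log N})$, with $c_3>0$ so small that the error in (\ref{page}) is $O(x/Q)$ for $x\geq\sqrt X$. If the pair exists and its conductor is at most $Q^{1/L}$, use it, with $D=Q^{1/L}$. Otherwise the second term in (\ref{page}) is absent for all $q\leq Q^{1/L}$, and we take $D=Q^{1/L^2}$, $q_0=1$, $\chi=0$, and $\rho=1/2$.
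\end{proof}

\noindent We fix $D,q_0,\chi,\rho$ by applying the lemma with $L=12K+5$, where $K=K(k)$ is the constant in Lemma \ref{vin} below. We call $d\in\N$ \textit{admissible} if $q_0\mid d$ and $d\leq D^2$.

\subsection{A Spectral Version of Theorem \ref{main}} The proof sees $A$ only through a measure, and so gives the following quantitative van der Corput property.

\begin{theorem}\label{spec} Let $\nu$ be a Borel probability measure on $\T$ such that $\int e(h(p)\alpha)\,d\nu(\alpha)=0$ for all $p$ with $0<h(p)\leq N$, and let $\delta=\nu\big([-\frac1{6N},\frac1{6N}]\big)$. Then
\begin{equation*} \delta^{\gamma-1}\ll\frac{(\log\log N)^2}{\sqrt{\log N}}. \end{equation*}
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}] For nonempty $A$, let $d\nu=|A|^{-1}\big|\sum_{a\in A}e(a\alpha)\big|^2d\alpha$. Then $|A|\int e(n\alpha)\,d\nu$ counts the pairs in $A$ with difference $n$, so $\nu$ meets the hypotheses of Theorem \ref{spec}. For $|\alpha|\leq 1/(6N)$ the sum over $A$ has real part at least $|A|/2$, whence $\delta\geq|A|/(12N)$. Now choose $\gamma>k$ with $c<1/(2\gamma-2)$.
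\end{proof}

\section{Main Iteration Lemma: Deducing Theorem \ref{spec}}

From here on $\nu$ and $\delta$ are as in Theorem \ref{spec}. We assume $\delta\geq 1/\log N$, since otherwise there is nothing to prove.

\begin{lemma}\label{iter} There is a constant $c_0>0$ such that, for each admissible $d$, some natural number $q\ll\delta^{-\gamma}$ satisfies
\begin{equation*} \nu(B_{qd})\geq(1+c_0\delta^{\gamma-1})\,\nu(B_d). \end{equation*}
\end{lemma}

\subsection{Proof of Theorem \ref{spec}} Start from $d=q_0\leq D$, for which $\nu(B_d)\geq\delta$ by (\ref{nest}), and repeatedly replace $d$ by the $qd$ of Lemma \ref{iter}. Each multiplier is at most $(\log N)^{\gamma+1}$, so $d$ stays admissible for $J\gg\sqrt{\log N}/\log\log N$ steps. Since $\nu$ has total mass $1$, we get $\delta(1+c_0\delta^{\gamma-1})^J\leq1$, and therefore
\begin{equation*} J\delta^{\gamma-1}\ll\log(1/\delta)\leq\log\log N. \end{equation*}
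This is the claimed bound. \qed

\section{Energy Increment Strategy: Deducing Lemma \ref{iter}}

All of the number theory is contained in the next lemma, which does not involve $\nu$.

\begin{lemma}[Inverse Lemma]\label{inv} Let $d$ be admissible. Then $S_d(0)>0$, and if $|S_d(\alpha)|\geq\eta S_d(0)$ with $\eta\geq1/D$, then $\alpha\in B_{qd}$ for some natural number $q\ll\eta^{-\gamma}$.
\end{lemma}

\subsection{Proof of Lemma \ref{iter}} Put $F=S_d/S_d(0)$. The primes occurring in $S_d$ lie in $(X/D^2,2X]$, so they satisfy $0<h(p)\leq N$, and hence $\int F\,d\nu=0$. By (\ref{nest}),
\begin{equation}\label{cancel} \frac{\nu(B_d)}{2}\leq\operatorname{Re}\int_{B_d}F\,d\nu\leq\int_{\T\setminus B_d}|F|\,d\nu. \end{equation}
The points with $|F(\alpha)|<\delta/4$ contribute at most $\delta/4\leq\nu(B_d)/4$ to the last integral. At any other point we may apply Lemma \ref{inv} with $\eta=|F(\alpha)|\geq\delta/4\geq 1/D$. It places $\alpha$ in a set $B_{qd}$ with $|F(\alpha)|\ll q^{-1/\gamma}$, and in particular with $q\leq R$ for some fixed $R\ll\delta^{-\gamma}$. Thus (\ref{cancel}) gives
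\begin{equation*} \nu(B_d)\ll\sum_{q\leq R}q^{-1/\gamma}\,\nu(B_{qd}\setminus B_d)\ll\delta^{1-\gamma}\max_{q\leq R}\big(\nu(B_{qd})-\nu(B_d)\big), \end{equation*}
which rearranges to the lemma. \qed

\section{Major and Minor Arc Estimates: Proof of Lemma \ref{inv}}

We need two standard exponential sum bounds, which we derive from published estimates in Appendix \ref{app}. For $g\in\Q[x]$, let $\den(g)$ be the least common denominator of the nonconstant coefficients of $g$. It is a period of the function $e(g(x))$ on $\Z$.

\begin{lemma}\label{hua} If $g\in\Q[x]$ has degree at most $k$, $u=\den(g)$, and $(r,d)=1$, then
\begin{equation*} \Big|\sum_{\substack{0\leq x<u\\ (r+dx,u)=1}}e(g(x))\Big|\ll\phi(u)u^{-1/\gamma}. \end{equation*}
\end{lemma}

\begin{lemma}\label{vin} There is a constant $K=K(k)\geq1$ with the following property. Let $Y$ be large, let $\log Y\leq Q\leq Y^{1/K}$, and let $f(x)=\theta x^k+\cdots$ be a real polynomial of degree at most $k$. If
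\begin{equation*} \Big|\sum_{Y<p\leq2Y}e(f(p))\log p\Big|\geq \frac YQ, \end{equation*}
then $\|q\theta\|\leq Q^K/Y^k$ for some natural number $q\leq Q^K$.
\end{lemma}

Now let $d$, $\alpha$, and $\eta$ be as in Lemma \ref{inv}, and put $Y=X/d\geq\sqrt X$ and $w(t)=1-\chi(r_d)t^{\rho-1}$. On $[Y,2Y]$ the function $w$ is monotone and $w(t)\asymp w(Y)\gg1/D$. This is clear if $\chi(r_d)\leq0$, and otherwise it follows from
\begin{equation*} 1-e^{-1/D}\leq w(Y)\leq w(t)\leq w(Y^2)\leq2w(Y). \end{equation*}
Lemma \ref{primes} therefore gives
\begin{equation}\label{mass} S_d(0)\asymp\frac{Yw(Y)}{\phi(d)}\gg \frac{Y}{D^3}, \qquad\text{so}\qquad |S_d(\alpha)|\geq\eta S_d(0)\gg \frac{Y}{D^4}. \end{equation}
In particular $S_d(0)>0$. We find a crude rational approximation to $\alpha$, sharpen it, and read off the Bohr set.

\subsection{A Crude Approximation} By orthogonality, $S_d(\alpha)$ is the average over $0\leq j<d$ of
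\begin{equation*} \sum_{Y<p\leq2Y}e\big(h(p)\alpha+j(p-r_d)/d\big)\log p. \end{equation*}
By (\ref{mass}), Lemma \ref{vin} applies to one of these sums with $Q=D^5$. As $k\geq2$, we have $\theta=b\alpha$, where $b$ is the leading coefficient of $h$. Hence there are $a\in\Z$ and $m\in\N$ with
\begin{equation*} \alpha=\frac am+\beta,\qquad m\leq D^{6K},\qquad v:=1+|\beta|Y^k\leq D^{6K}. \end{equation*}

\subsection{Sharpening the Approximation} Let
\begin{equation*} g(x)=\frac am\,h(r_d+dx)\qquad\text{and}\qquad u=\den(g)\leq m. \end{equation*}
The primes in $S_d$ exceed $ud$, so they fall into the reduced classes $r_d+dx \pmod{ud}$, where $0\leq x<u$ and $(r_d+dx,u)=1$. On such a class $e(ah(p)/m)=e(g(x))$, and $\chi$ takes the value $\chi(r_d)$ because $q_0\mid d$. Also $ud\leq D^L$, and $e(\beta h(t))$ has total variation $O(v)$ on $[Y,2Y]$. Lemma \ref{primes} and partial summation in each class give
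\begin{equation}\label{major} S_d(\alpha)=\frac1{\phi(ud)}\sum_{\substack{0\leq x<u\\ (r_d+dx,u)=1}}e(g(x))\int_Y^{2Y}w(t)e(\beta h(t))\,dt+O(uvYD^{-L}). \end{equation}
The error is $O(Y/D^5)$ by the choice of $L$, so by (\ref{mass}) it is at most $|S_d(\alpha)|/2$.

On $[Y,2Y]$ the derivative $h'$ is monotone and $\gg Y^{k-1}$. By the first derivative test and the trivial bound, the integral of $e(\beta h(t))$ over any subinterval is $O(Y/v)$. Since $w$ is monotone, the integral in (\ref{major}) is then $O(Yw(Y)/v)$. Using Lemma \ref{hua}, the inequality $\phi(ud)\geq\phi(u)\phi(d)$, and (\ref{mass}), we find $|S_d(\alpha)|\ll u^{-1/\gamma}v^{-1}S_d(0)$. Consequently
\begin{equation}\label{uv} uv\leq uv^{\gamma}\ll\eta^{-\gamma}. \end{equation}

\subsection{Locating the Bohr Set} Take $q=u\lceil6\cdot2^kHv\rceil$, which is $O(\eta^{-\gamma})$ by (\ref{uv}), and let $n\in I_{qd}$. By (\ref{roots}), both $n$ and $r_{mud}$ are congruent to $r_{ud}$ modulo $ud$. We can therefore write $n=r_d+dx$ and $r_{mud}=r_d+dx'$ with $x\equiv x'\pmod u$. Since $m\mid h(r_{mud})$,
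\begin{equation*} \frac am\,h(n)=g(x)\equiv g(x')=\frac am\,h(r_{mud})\equiv0 \pmod 1. \end{equation*}
Finally $n\leq2Y/q$, so
\begin{equation*} \|h(n)\alpha\|\leq|\beta h(n)|\leq H|\beta|(2Y/q)^k\leq 2^kHv/q\leq 1/6. \end{equation*}
Thus $\alpha\in B_{qd}$, which proves Lemma \ref{inv}. \qed

\appendix
\section{Exponential Sum Estimates: Proof of Lemmas \ref{hua} and \ref{vin}}\label{app}

\subsection{Proof of Lemma \ref{hua}} Let $0<\epsilon<1/k$. Hua's bound \cite[Theorem 7.1]{Vaughan} says that if $G\in\Q[x]$ has degree at most $k$, then the mean of $e(G(x))$ over a period is $O_{k,\epsilon}(\den(G)^{-1/k+\epsilon})$.

By M\"obius inversion, our sum is a signed sum, over squarefree $\ell\mid u$, of the sums of $e(g(x))$ over those $x$ modulo $u$ with $\ell\mid r+dx$. If $(\ell,d)>1$ there are no such $x$. Otherwise they form one class $x_0$ modulo $\ell$, and the sum is $u/\ell$ times the mean of $e(G(y))$, where $G(y)=g(x_0+\ell y)$. From $g(x)=G((x-x_0)/\ell)$ we see that $u\leq\ell^k\den(G)$, so this sum is
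\begin{equation*} \ll (u/\ell)(u/\ell^k)^{-1/k+\epsilon}\leq u^{1-1/k+\epsilon}. \end{equation*}
There are $O(u^\epsilon)$ values of $\ell$, and $\phi(u)\gg u^{1-\epsilon}$. The lemma follows on taking $3\epsilon=1/k-1/\gamma$. \qed

\subsection{Proof of Lemma \ref{vin}} We may assume $\theta\neq0$. At the cost of changing the sum by $O(\sqrt Y)$, we round $Y$ down to an integer and pass to $\sum_{Y<n\leq2Y}\Lambda(n)e(f(n))$, where $\Lambda$ is the von Mangoldt function.

We quote the usual Type I and Type II estimates from Matom\"aki and Shao \cite{MS}. There is $C=C(k)\geq 1$ for which the following holds. Let $0<\sigma<1/2$, let $M\in\{\frac12,1,2,4,\dots\}$, let $|b_m|\leq1$, and assume one of
\begin{enumerate}[(I)]
\item $M\leq\sigma^CY$, and either $a_\ell=1$ for all $\ell$ or $a_\ell=\log\ell$ for all $\ell$;
\item $\sigma^{-C}\leq M\leq\sigma^CY$, and $|a_\ell|\leq1$ for all $\ell$.
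\end{enumerate}
If
\begin{equation}\label{bilinear} \Big|\sum_{\substack{M<m\leq2M\\ Y<\ell m\leq2Y}}a_\ell b_m\,e(f(\ell m))\Big|\geq\sigma Y(\log Y)^{32}, \end{equation}
then $\|q\theta\|\leq\sigma^{-C}Y^{-k}$ for some natural number $q\leq\sigma^{-C}$. In the notation of \cite{MS}, these are Propositions 2.1 and 2.2 with $H=N$ and $j=k$. The case $M=1/2$, where only $m=1$ occurs, is Weyl's inequality \cite[Lemma 3.1]{MS} with partial summation.

Let $U=Y^{1/3}$, let $\mu$ be the M\"obius function, and use subscripts to restrict the support of a function. On $(Y,2Y]$, Vaughan's identity reads
\begin{equation*} \Lambda=\mu_{\leq U}*\log\ -\ (\mu_{\leq U}*\Lambda_{\leq U})*1\ +\ \mu_{>U}*(\Lambda_{>U}*1). \end{equation*}
Both functions in parentheses are bounded in absolute value by $\log$. Split the first variable of each of the three convolutions dyadically. This writes our sum as a combination, with coefficients $O(\log Y)$, of $O(\log Y)$ sums as in (\ref{bilinear}). The first two terms give sequences $a_\ell$ as in (I) with $M\leq Y^{2/3}$, and the third gives sequences as in (II) with $Y^{1/3}/2\leq M\leq2Y^{2/3}$.

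One of these sums has size $\gg Y/(Q\log^2Y)$. As $Q\geq\log Y$, it satisfies (\ref{bilinear}) with $\sigma=Q^{-36}$. If we take $K=144C$, then $\sigma^{-C}=Q^{K/4}\ll Y^{1/4}$, so the conditions on $M$ hold and we obtain the required $q$. \qed

\end{document}
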